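\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exmp}[thm]{Example}

\newcommand{\df}[1]{\textbf{#1}}
\newcommand{\ZERO}{\mathbf{0}}
\newcommand{\UN}{\mathbf{1}}
\newcommand{\pc}{\mathrm{C}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\SC}[1]{$\mathrm{SC}_{#1}$}
\newcommand{\ldef}{\mathrm{L_{def}}}
\newcommand{\lzar}{\mathrm{L_{Zar}}}
\newcommand{\scdim}{\operatorname{sc\text{-}dim}}
\DeclareMathOperator{\Sp}{Spec}
\DeclareMathOperator{\supp}{supp}

\title{Model-completion of scaled lattices via weighted posets\thanks{%
Keywords: model-theory, quantifier elimination, scaled lattice,
co-Heyting algebra. MSC classes: 03C10, 06D20.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

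\begin{document}
\maketitle

\begin{abstract}
Darni\`ere proved that the theory of $d$-subscaled lattices is locally
finite and has a finitely axiomatizable, decidable model-completion.
We give a short proof of this theorem, with the same axioms. We first
show that every subscaled lattice is a lattice of down-sets in a poset
with a strictly increasing weight function. Quantifier elimination then
amounts to lifting a map of posets, which is done fibre by fibre, and
two explicit posets show that existentially closed lattices satisfy the
axioms. Neither a classification of minimal extensions nor a geometric
representation is needed.
\end{abstract}

\section{Introduction}

Scaled lattices were introduced by Darni\`ere \cite{Dar06} as an
abstract setting for the following structures.

\begin{exmp}\label{ex:geom}
Let $V$ be a definable set over a field $K$ which is real closed,
algebraically closed, or henselian valued of characteristic zero. Its
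relatively closed definable subsets form a lattice $\ldef(V)$. Write
$A-B$ for the closure of $A\setminus B$ in $V$, and $\pc^i(A)$ for the
closure in $V$ of the set of points where $A$ has local dimension $i$.
For a constructible set $V$ over any infinite field, the Zariski
topology gives in the same way a structure $\lzar(V)$.
\end{exmp}

The complete theory of such a lattice may be undecidable, as it is for
the real plane \cite{Grz51}. By contrast, the universal sentences true
in all those of dimension at most $d$ form a well-behaved theory $T_d$,
whose models are called $d$-subscaled lattices. Our purpose is to
reprove the main result about it \cite[Theorem~8.3 and
Corollary~8.5]{Dar06}. The terms are defined in Section~\ref{sec:def}.

\begin{thm}[Darni\`ere]\label{thm:main}
For every integer $d\geq 0$, the theory $\bar T_d$ of super $d$-scaled
lattices is the model-completion of $T_d$. It is finitely axiomatizable
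and decidable. It has finitely many completions, and each of them is
finitely axiomatizable, $\aleph_0$-categorical and decidable.
\end{thm}

The earlier proofs known to us are the original one and its revision in
\cite{Dar19}. Both develop a calculus of identities, derive from it an
embedding criterion and local finiteness, and represent finite models
by unions of linear varieties. They then factor finite extensions into
minimal ones, classify the latter, and realize each class.

Here the axioms of $T_d$ are used once, in Section~\ref{sec:rep}, to
represent all its models by weighted posets. After this we only handle
sets and maps. Section~\ref{sec:emb} describes embeddings as inverse
images under certain maps, which we call stratifications.
Section~\ref{sec:fin} obtains local finiteness by counting types of
points. In Section~\ref{sec:lift} an arbitrary finite extension is
realized directly, by lifting a stratification, and
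Section~\ref{sec:mc} concludes. The only outside results used in this
proof are the prime filter theorem and textbook model theory. The last
section, on which the proof does not depend, recovers the link between
$T_d$ and Example~\ref{ex:geom}. We do not treat the variant with atoms
or its $p$-adic application, for which see \cite{Dar19}.

\begin{rem}
Several ingredients have earlier sources. The representation of
co-Heyting algebras by down-sets is due to Stone and Esakia
\cite{Esa74}, and stratifications are a weighted form of p-morphisms.
For noetherian lattices, the weights and an embedding criterion
equivalent to ours are in \cite[Sections~2 and~3]{Dar06}. The two steps
of our lifting correspond to Darni\`ere's two kinds of primitive
extensions. The idea of applying Splitting and then Catenarity comes
from his Proposition~8.2, and that of doubling points from his
Proposition~7.2. Related theories are treated through minimal
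extensions in \cite{DJ18} and, with finite duality, in \cite{CG19}.
Counting types is the classical argument for modal logics of finite
depth, which goes back to Segerberg (see \cite[Section~12.4]{CZ97}).
The last section adapts the nerve construction of \cite{BMMP18}.
\end{rem}

\section{Notation and definitions}\label{sec:def}

An integer $d\geq0$ is fixed, and we drop it from the terminology. The
language is $\{\ZERO,\UN,\vee,\wedge,-,\pc^0,\dots,\pc^d\}$. Embeddings
and substructures refer to this language.

\subsection*{Subscaled lattices}

A \df{co-Heyting algebra} (a TC-lattice in \cite{Dar06}) is a bounded
distributive lattice in which $a-b$ is the least $c$ with
$a\leq b\vee c$. We write $b\ll a$ when $b\leq a\neq\ZERO$ and $a-b=a$.
The \df{sc-dimension} $\scdim a$ is the least $l\geq-1$ such that
$a=\bigvee_{0\leq i\leq l}\pc^i(a)$. A \df{subscaled lattice} is a
co-Heyting algebra with operations $\pc^i$ satisfying the following
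universal axioms, in which all indices range over $\{0,\dots,d\}$.
\begin{description}
\item[\SC1:] $a=\bigvee_i\pc^i(a)$.
\item[\SC2:] $\pc^k\bigl(\bigvee_{i\in I}\pc^i(a)\bigr)$ is $\pc^k(a)$
  if $k\in I$, and $\ZERO$ otherwise.
\item[\SC3:] $\pc^k(a\vee b)=\pc^k(a)\vee\pc^k(b)$ if
  $k\geq\max(\scdim a,\scdim b)$.
\item[\SC4:] $\scdim(\pc^i(a)\wedge\pc^j(a))<\min(i,j)$ if
  $i\neq j$.\footnote{In \cite{Dar06} the second $a$ is misprinted as
  $b$, which would exclude a point lying on a line. We use the
  corrected form of \cite{Dar19}.}
\item[\SC5:] $\pc^k(a)-b=\pc^k(a)-\pc^k(b)$ if $k\geq\scdim b$.
\item[\SC6:] $\scdim b<\scdim a$ if $b\ll a$.
\end{description}
We say that $a$ has \df{pure sc-dimension} $k$ if
$a=\pc^k(a)\neq\ZERO$. The \df{dimension} $\dim a$ is the supremum of
the lengths $n$ of chains $x_0\subsetneq\dots\subsetneq x_n$ of prime
filters containing $a$, with $\dim\ZERO=-1$.

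\subsection*{Super scaled lattices}

A subscaled lattice is \df{super scaled} if it has the next three
properties.
\begin{description}
\item[Scaling:] $\dim a=\scdim a$ for all $a$.
\item[Catenarity:] If $c\leq a$ have pure sc-dimensions $r$ and $n$
  respectively, and $r\leq k\leq n$, then some $b$ with $c\leq b\leq a$
  has pure sc-dimension $k$.
\item[Splitting:] If $b_1\vee b_2\ll a$, there are non-zero
  $a_1\geq b_1$ and $a_2\geq b_2$ with $a_1=a-a_2$, $a_2=a-a_1$ and
  $a_1\wedge a_2=b_1\wedge b_2$.
\end{description}
In \cite{Dar06} the purity in Catenarity is expressed by means of
$\dim$. This makes no difference, see Remark~\ref{rem:pure}.

\subsection*{Weighted posets}

A \df{weighted poset} is a poset $X$, possibly infinite, with a
strictly increasing map $w\colon X\to\{0,\dots,d\}$. For $S\subseteq X$
let $\dn S$ be the set of points lying below or equal to some point of
$S$, and $\max S$ the set of maximal points of $S$. We call $S$
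\df{closed} if $S=\dn S$. Since chains are finite, every closed set $a$
equals $\dn\max a$. Let $L(X)$ be the lattice of closed sets, with the
operations
\begin{equation}\label{eq:op}
a-b=\dn(a\setminus b)=\dn\bigl((\max a)\setminus b\bigr),\qquad
\pc^k(a)=\dn\{x\in\max a : w(x)=k\}.
\end{equation}
In $L(X)$ the notions above read as follows.
\begin{itemize}
\item $\scdim a$ is the largest weight of a point of $a$, or $-1$ if
  $a$ is empty.
\item $a$ has pure sc-dimension $k$ if and only if $a=\dn S$ for a
  non-empty set $S$ of points of weight $k$.
\item $b\ll a$ if and only if $b\subseteq a\neq\emptyset$ and $b$
  contains no maximal point of $a$.
\end{itemize}

\section{Representation of subscaled lattices}\label{sec:rep}

\begin{prop}\label{prop:LX}
$L(X)$ is a subscaled lattice for every weighted poset $X$.
\end{prop}

\begin{proof}
It is clearly a co-Heyting algebra. The maximal points of
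$\bigcup_{i\in I}\pc^i(a)$ are the maximal points of $a$ with weight in
$I$, whence \SC1 and \SC2. If $k\geq\scdim b$ then
$\pc^k(b)=\dn\{x\in b: w(x)=k\}$, whence \SC3 and \SC5. For $i\neq j$,
a point of $\pc^i(a)\cap\pc^j(a)$ lies below two distinct maximal
points of $a$, of weights $i$ and $j$, hence strictly below both. This
gives \SC4. Finally, if $b\ll a$ then each point of $b$ lies strictly
below a point of $a$, which gives \SC6.
\end{proof}

Conversely, let $M$ be a subscaled lattice and $\Sp M$ the set of its
prime filters, ordered by \emph{reverse} inclusion. For $x\in\Sp M$ and
$a\in M$ put
\[
w(x)=\min\{\scdim b: b\in x\},\qquad
\widehat a=\{x\in\Sp M: a\in x\}.
\]

\begin{prop}\label{prop:rep}
$\Sp M$ is a weighted poset and $a\mapsto\widehat a$ embeds $M$ into
$L(\Sp M)$. If $M$ is finite this is an isomorphism.
\end{prop}

\begin{proof}
By the prime filter theorem the map is an embedding of bounded
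lattices. We recall why
$\widehat{a-b}=\dn(\widehat a\setminus\widehat b)$. The inclusion
$\supseteq$ holds since $a\leq b\vee(a-b)$. If $a-b\in x$, then $a$ is
outside the ideal generated by $b$ and $M\setminus x$. A prime filter
containing $a$ and avoiding this ideal is a point of
$\widehat a\setminus\widehat b$ above $x$.

By \SC1 and \SC2, $\scdim a$ is the largest $k$ with
$\pc^k(a)\neq\ZERO$, and $\scdim\pc^k(a)\leq k$. By \SC3 it follows
that $\scdim$ is increasing. Now let $x<y$. Choose $a\in y$ with
$\scdim a=w(y)$, and $b\in x\setminus y$. Then $a'=a-b$ belongs to $y$,
so $a'\wedge b\in x$. The formula for $\widehat{a-b}$ shows that
$a'\wedge b\ll a'$, so by \SC6
\[
w(x)\leq\scdim(a'\wedge b)<\scdim a'\leq w(y).
\]
Thus $\Sp M$ is a weighted poset.

Fix $a\in M$ and write $a_k=\pc^k(a)$. Every $x\in\max\widehat{a_k}$
has weight $k$. Indeed $w(x)\leq k$. If $\scdim b<k$ then $a_k-b=a_k$
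by \SC5, so $x\in\dn(\widehat{a_k}\setminus\widehat b)$, and
$b\notin x$ by maximality.

By \SC1, each $y\in\max\widehat a$ belongs to some $\widehat{a_j}$. It
is maximal there, so $j=w(y)$. Conversely let $x\in\max\widehat{a_k}$,
and take $y\in\max\widehat a$ above $x$, of weight $j$ say. Then
$a_k\wedge a_j\in x$ and $w(x)=k$, so $j=k$ by \SC4, and $x=y$. Hence
$\max\widehat{a_k}=\{x\in\max\widehat a: w(x)=k\}$, that is
$\widehat{a_k}=\pc^k(\widehat a)$.

If $M$ is finite, each prime filter $x$ has a least element $a$, and
$\dn x=\widehat a$. So the embedding is onto.
\end{proof}

From now on the elements of $M$ are regarded as closed subsets of
$\Sp M$.

\begin{rem}\label{rem:pure}
By \eqref{eq:op} we have $\pc^j(a)=a-\bigvee_{i\neq j}\pc^i(a)$, and
every non-zero $a-b$ has pure sc-dimension $k$ if $a$ does. So
$a=\pc^k(a)$ if and only if every non-zero $a-b$ has sc-dimension $k$.
Under Scaling this is the definition of $k$-purity in \cite{Dar06}.
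\end{rem}

It is convenient to merge Scaling and Catenarity into one first-order
axiom. (The axiomatization in \cite{Dar19} also has two axioms only.)

\begin{lem}\label{lem:cat}
A subscaled lattice satisfies Scaling and Catenarity if and only if it
satisfies:
\begin{description}
\item[Strong catenarity:] If $a$ has pure sc-dimension $n$, $c\leq a$,
  $0\leq k\leq n$ and $\scdim c\leq k$, then some $b$ with
  $c\leq b\leq a$ has pure sc-dimension $k$.
\end{description}
\end{lem}

\begin{proof}
Assume Scaling and Catenarity, and let $a,c,k$ be as stated. Then $a$
contains a chain of $n+1$ points, the lowest of which has weight $0$.
By the definition of $w$, some non-zero $c_0\leq a$ has sc-dimension
$0$. Apply Catenarity to $c_0$ and to each non-zero $\pc^r(c)$, and
take the join of the resulting elements.

Assume Strong catenarity. Catenarity is a special case, and
$\dim a\leq\scdim a$ because $w$ is strictly increasing. If
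$\scdim a=n\geq0$, repeated use of the axiom with $c=\ZERO$ gives
$\pc^n(a)=a_n\geq\dots\geq a_0$ with $a_k$ of pure sc-dimension $k$.
Each maximal point of $a_k$ is strictly below a maximal point of
$a_{k+1}$, so $\dim a\geq n$.
\end{proof}

\section{Embeddings of subscaled lattices}\label{sec:emb}

A map $f\colon X\to P$ between weighted posets is a \df{stratification}
if, for every $p\in P$, the set $f^{-1}(\dn p)$ is closed and has pure
sc-dimension $w(p)$.

\begin{prop}\label{prop:emb}
Let $X$ and $P$ be weighted posets.
\begin{enumerate}
\item If $f\colon X\to P$ is a stratification, then $f$ maps the
  maximal points of $f^{-1}(\dn p)$ to $p$, and
  $f^{-1}\colon L(P)\to L(X)$ is an embedding.
\item Let $P$ be finite, and let $h\colon L(P)\to L(X)$ be a
  homomorphism of bounded lattices such that each $h(\dn p)$ has pure
  sc-dimension $w(p)$, for instance an embedding. Then $h=f^{-1}$ for a
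  stratification $f$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Each $x$ lies in the closed set $f^{-1}(\dn f(x))$, so $f$ is
increasing and $w(x)\leq w(f(x))$. Let $F_p=\max f^{-1}(\dn p)$. A
point $x\in F_p$ has $w(x)=w(p)$ and $f(x)\leq p$, which forces
$f(x)=p$. In particular $f$ is onto, so $f^{-1}$ is an embedding of
bounded lattices. For $a\in L(P)$, the union of the $F_p$ with
$p\in\max a$ is an antichain which generates $f^{-1}(a)$, so it is
$\max f^{-1}(a)$. By \eqref{eq:op}, $f^{-1}$ preserves $-$ and the
$\pc^k$.

(2) For $x\in X$, the set $\{a: x\in h(a)\}$ is a prime filter of
$L(P)$. As $P$ is finite, it equals $\{a: p\in a\}$ for a unique
$p\in P$. Put $f(x)=p$.
\end{proof}

\section{Local finiteness}\label{sec:fin}

\begin{thm}\label{thm:fin}
A subscaled lattice generated by $n$ elements is finite, of cardinality
bounded in terms of $n$ and $d$.
\end{thm}

\begin{proof}
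By Proposition~\ref{prop:rep} we may take the generators
$a_1,\dots,a_n$ in some $L(X)$. Define the \df{type} of $x\in X$, by
decreasing induction on its weight, as
\[
\tau(x)=\bigl(w(x),\ \{i: x\in a_i\},\ \{\tau(y): y>x\}\bigr).
\]
If there are $t$ types of weight greater than $k$, there are at most
$2^{n+t}$ of weight $k$. So the number of types is bounded in terms of
$n$ and $d$.

The unions of fibres of $\tau$ form a finite boolean algebra
$\mathcal B$, which contains the $a_i$ and the sets $w^{-1}(k)$. If
$S\in\mathcal B$, then $S'=\{x: x<y\text{ for some }y\in S\}$ is in
$\mathcal B$, and hence so are $\dn S=S\cup S'$ and
$\max S=S\setminus S'$. By \eqref{eq:op} the closed sets in
$\mathcal B$ form a substructure of $L(X)$.
\end{proof}

\section{Finite extensions}\label{sec:lift}

In this section $M$ is a super scaled lattice and $X=\Sp M$. We need
Splitting for any number of pieces.

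\begin{lem}\label{lem:split}
Let $a\in M$ have pure sc-dimension $n$. Let $c_1,\dots,c_m\in M$
$(m\geq1)$ be subsets of $a$ of sc-dimension less than $n$, with union
$e$. Then there are $a_1,\dots,a_m\in M$ of pure sc-dimension $n$ such
that $a_i\cap e=c_i$ and the sets $a_i\setminus e$ partition
$a\setminus e$.
\end{lem}

\begin{proof}
For $m=1$ take $a_1=a$. Otherwise let $c'=c_2\cup\dots\cup c_m$. Since
$e\ll a$, Splitting gives $a_1\supseteq c_1$ and $a'\supseteq c'$ with
$a_1\cup a'=a$ and $a_1\cap a'=c_1\cap c'$. Both have pure sc-dimension
$n$, being non-zero and of the form $a-b$. It follows that
$a_1\cap e=c_1$, that $a'\cap e=c'$, and that $a_1\setminus e$ and
$a'\setminus e$ partition $a\setminus e$. Apply the induction
hypothesis to $a'$ and $c_2,\dots,c_m$.
\end{proof}

An \df{$M$-stratification} is a stratification $f\colon W\to P$, with
$W\in M$ and $P$ finite, such that $f^{-1}(\dn p)\in M$ for all $p$.
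Then $f^{-1}(b)$ belongs to $M$ for every $b\in L(P)$, and has the same
sc-dimension as $b$.

\begin{prop}[Lifting]\label{prop:lift}
Let $f\colon W\to P$ be an $M$-stratification and $\pi\colon Q\to P$ a
stratification with $Q$ finite. Then $f=\pi\circ g$ for some
$M$-stratification $g\colon W\to Q$.
\end{prop}

\begin{proof}
We use induction on $|P|$, the empty case being trivial. Let $p$ be
maximal in $P$, $n=w(p)$ and $a=f^{-1}(\dn p)$. Let $q_1,\dots,q_m$ be
the maximal points of $\pi^{-1}(\dn p)$. They have weight $n$ and image
$p$, and the other points of $\pi^{-1}(\dn p)$ have smaller weight.

Consider the $M$-stratifications $g\colon Y\to U$, with $U$ closed in
$Q$, such that
\[
f^{-1}(P\setminus\{p\})\subseteq Y\subseteq W,\qquad
\pi^{-1}(P\setminus\{p\})\subseteq U\subseteq
Q\setminus\{q_1,\dots,q_m\},
\]
and $\pi\circ g=f$ on $Y$. The induction hypothesis for
$P\setminus\{p\}$ provides one. Choose one with $U$ maximal. Then
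\[
e=Y\cap a=g^{-1}\bigl(U\cap\pi^{-1}(\dn p)\bigr)
\]
has sc-dimension less than $n$. Note also that
$W\setminus Y=a\setminus e$, and that $f$ on this set and $\pi$ on
$Q\setminus U$ take only the value $p$. So every extension of $g$ which
sends the new points into $Q\setminus U$ still satisfies
$\pi\circ g=f$, and leaves $g^{-1}(\dn u)$ unchanged for $u\in U$.

\smallskip\emph{Step 1: $Q\setminus U=\{q_1,\dots,q_m\}$.}
Otherwise a point $q$ of least weight in $Q\setminus U$ has weight
$k<n$, and $\dn q\setminus\{q\}\subseteq U$. The set
$c=g^{-1}(\dn q\setminus\{q\})$ is contained in $e$ and has
sc-dimension less than $k$. Lemma~\ref{lem:split}, applied to the pair
$c,e$, gives $a'\subseteq a$ of pure sc-dimension $n$ with
$a'\cap e=c$. Strong catenarity gives $b\in M$ of pure sc-dimension $k$
with $c\subseteq b\subseteq a'$. Thus $b\cap Y=c$. Extend $g$ by the
value $q$ on $b\setminus Y$. Then $g^{-1}(\dn q)=b$, and we have an
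$M$-stratification $Y\cup b\to U\cup\{q\}$, contrary to the choice of
$U$.

\smallskip\emph{Step 2: extension to $W$.}
By Step~1 the sets $\dn q_i\setminus\{q_i\}$ have union
$U\cap\pi^{-1}(\dn p)$, so their inverse images $c_i$ under $g$ have
union $e$. Take $a_1,\dots,a_m$ as in Lemma~\ref{lem:split}. The sets
$a_i\setminus e$ partition $W\setminus Y$, so we may extend $g$ to $W$
by the value $q_i$ on $a_i\setminus e$. Then
$g^{-1}(\dn q_i)=c_i\cup(a_i\setminus e)=a_i$, which belongs to $M$ and
has pure sc-dimension $n$.
\end{proof}

\begin{cor}\label{cor:ext}
If $A\subseteq B$ are finite subscaled lattices, every embedding of $A$
into $M$ extends to an embedding of $B$.
\end{cor}

\begin{proof}
By Propositions~\ref{prop:rep} and~\ref{prop:emb} we may write
$A=L(P)$ and $B=L(Q)$, the inclusion as $\pi^{-1}$ for a stratification
$\pi\colon Q\to P$, and the given embedding as $f^{-1}$ for an
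$M$-stratification $f\colon X\to P$. If $g$ is given by
Proposition~\ref{prop:lift}, then $g^{-1}$ is the required embedding.
\end{proof}

\section{Model-completion}\label{sec:mc}

\begin{prop}\label{prop:ec}
Every subscaled lattice embeds into a super scaled lattice.
\end{prop}

\begin{proof}
Every model of a universal theory embeds into an existentially closed
model \cite[Section~8.2]{Hod93}. So let $M$ be an existentially closed
subscaled lattice and $X=\Sp M$. Any stratification $\pi\colon Z\to X$
embeds $M$ into the subscaled lattice $L(Z)$. The conclusions of Strong
catenarity and Splitting are existential, so it is enough to satisfy
each instance in some such $L(Z)$. In both constructions $\pi$ is the
first projection.

\smallskip\emph{Strong catenarity.}
Let $Z=\{(x,i): x\in X,\ 0\leq i\leq w(x)\}$, with
\begin{equation}\label{eq:Z}
w(x,i)=i,\qquad (x,i)<(y,j)\iff x\leq y\text{ and }i<j.
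\end{equation}
Then $\pi^{-1}(\dn y)=\dn(y,w(y))$, so $\pi$ is a stratification. Given
$a,c,k$ as in the axiom, put $b=\{(x,i)\in Z: x\in a,\ i\leq k\}$. This
is a non-empty closed set between $\pi^{-1}(c)$ and $\pi^{-1}(a)$. If
$(x,i)\in b$ with $i<k$, and $y\in\max a$ lies above $x$, then
$(x,i)<(y,k)\in b$. So $b$ has pure sc-dimension $k$.

\smallskip\emph{Splitting.}
Let $b_1\vee b_2\ll a$. Let $Z$ consist of the pairs
\[
\begin{array}{ll@{\qquad}ll}
(x,\emptyset)&\text{for }x\in b_1\cap b_2,&
(x,\{1\})&\text{for }x\in a\setminus b_2,\\[2pt]
(x,\{1,2\})&\text{for }x\in X\setminus a,&
(x,\{2\})&\text{for }x\in a\setminus b_1,
\end{array}
\]
ordered by $(x,s)\leq(y,t)$ if $x\leq y$ and $s\subseteq t$. The fibres
of $\pi$ are non-empty antichains, so $w(x,s)=w(x)$ makes $Z$ a
weighted poset. If $(x,s)\in Z$ and $x\leq y$, then $(x,s)$ lies below
some $(y,t)\in Z$. This is clear if $s=\emptyset$ or $y\notin a$, and
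otherwise $t=s$ works because $a,b_1,b_2$ are closed. Hence
$\pi^{-1}(\dn y)=\dn\pi^{-1}(y)$ and $\pi$ is a stratification.

The closed sets $a_i=\{(x,s)\in Z: s\subseteq\{i\}\}$ satisfy
\[
a_i\supseteq\pi^{-1}(b_i),\qquad a_1\cup a_2=\pi^{-1}(a),\qquad
a_1\cap a_2=\pi^{-1}(b_1\cap b_2).
\]
For $y\in\max a$ we have $y\notin b_1\cup b_2$, so
$(y,\{1\})\in a_1\setminus a_2$. Every point of $a_1$ lies below such a
point. Therefore $a_1\neq\emptyset$ and $a_1=\pi^{-1}(a)-a_2$, and
symmetrically for $a_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:cat}, $\bar T_d$ is axiomatized by $T_d$, Strong
catenarity and Splitting, hence by finitely many sentences.

Let $M$ and $N$ be two of its models. By Theorem~\ref{thm:fin} and
Corollary~\ref{cor:ext}, any isomorphism between finite substructures
of $M$ and $N$ extends to another one with a prescribed element in its
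domain, or in its range. By back-and-forth, such isomorphisms preserve
all formulas. Tuples with the same quantifier-free type generate
isomorphic finite substructures, so they have the same type. Thus
$\bar T_d$ eliminates quantifiers. Together with
Proposition~\ref{prop:ec}, this says that $\bar T_d$ is the
model-completion of $T_d$.

A completion of $\bar T_d$ is determined by the substructure generated
by the empty set. By Theorem~\ref{thm:fin} there are finitely many
possibilities for it, and each is described by one sentence. So the
completions are finite in number and finitely axiomatizable. Hence they
are decidable, and so is their intersection $\bar T_d$. The same
back-and-forth shows that two countable models of one completion are
isomorphic.
\end{proof}

\begin{rem}
The theorem also holds for lattices of sc-dimension exactly $d$: add
the quantifier-free axiom $\pc^d(\UN)\neq\ZERO$ to both theories.
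\end{rem}

\section{Linear representation}\label{sec:lin}

The poset \eqref{eq:Z} also gives a quick proof of the description of
$T_d$ in \cite[Theorem~5.5]{Dar06}. Here we take for granted two facts
of geometric dimension theory about the lattices of
Example~\ref{ex:geom} (see \cite{vdD89} and the appendix of
\cite{Dar19}). They are subscaled when $\dim V\leq d$, and in them a
non-empty finite union of $k$-dimensional affine subspaces has pure
sc-dimension $k$.

\begin{thm}
For each field $K$ as in Example~\ref{ex:geom}, $T_d$ is the universal
theory of the lattices $\ldef(V)$, respectively $\lzar(V)$, over $K$
with $\dim V\leq d$.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:fin} and Proposition~\ref{prop:rep} it suffices to
embed $L(P)$ into such a lattice, for every finite weighted poset $P$.
Build $\pi\colon Z\to P$ as in \eqref{eq:Z}, and let $(e_z)_{z\in Z}$
be the standard basis of $K^Z$. Call a chain $z_0<\dots<z_k$ in $Z$
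\df{full} if $w(z_i)=i$ for all $i$, and attach to it the affine space
$e_{z_0}+Ke_{z_1}+\dots+Ke_{z_k}$. Let $V$ be the union of these
spaces. The support of each $t\in V$ is a non-empty chain, so we can
put $f(t)=\pi(\max\supp t)$.

Every chain in $\pi^{-1}(\dn p)=\dn(p,w(p))$ extends to a full chain
ending at $(p,w(p))$: a missing weight $l$ is supplied by $(y,l)$,
where $(y,j)$ is the next point of the chain. So $f^{-1}(\dn p)$ is the
union of the spaces attached to the full chains ending at $(p,w(p))$,
and it has pure sc-dimension $w(p)$. Thus $f^{-1}$ is a homomorphism of
bounded lattices from $L(P)$ to $\ldef(V)$, respectively $\lzar(V)$,
and it is an embedding by Propositions~\ref{prop:rep}
and~\ref{prop:emb}.
\end{proof}

\end{document}
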